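# Black Hole Shadow Constraints on Dark Matter Annihilation beyond Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event Horizon Telescope (EHT) images of M87\* constrain dark matter that annihilates in a density spike. Existing shadow limits cover only s-wave annihilation, and they switch off at large cross sections, where annihilation empties the inner spike. We remove both restrictions. From the orbit-resolved kinetic equation we derive an exact sum rule for every partial wave and a pointwise lower bound on the p-wave annihilation rate. The sum rule implies that the pair flux delivered to the horizon by a mass-losing accretion flow never falls as the cross section grows. For the spike used in the shadow analysis and an analytic inflow, the measured 230 GHz flux excludes thermal p-wave annihilation to $e^+e^-$ from 50 MeV to 2 GeV. It also extends the s-wave exclusion upward by about four decades at GeV masses. Above 1 TeV, the X-ray flux of the same pairs gives $\sigma v<2.1\times10^{-29}(m/{\rm TeV})^2\,{\rm cm^3\,s^{-1}}$, beyond the reach projected for upgraded arrays at 10 TeV.

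---

***Introduction***—A supermassive black hole (SMBH) that grows slowly compresses the surrounding dark matter (DM) into a spike [1]. Electrons and positrons from annihilation in the spike radiate in the magnetic field of the accretion flow, so horizon-scale images [2] test the annihilation cross section. The first calculations used spherical inflow, s-wave annihilation and no mass loss [3–5]. Chen et al. [6] then propagated the pairs through a simulated magnetically arrested flow and used the darkness of the shadow to obtain the strongest imaging limits on M87\*.

That analysis leaves three regions open. It counts only pairs born within 30 gravitational radii, where a saturated spike gives a signal proportional to $1/\sigma v$, so large cross sections escape. It defers p-wave annihilation, a standard way for a light thermal relic to evade microwave-background limits. Its sensitivity also fades at high mass, and even its projection reaches the thermal cross section only up to about 10 TeV.

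Other work bears on these gaps. The broadband spectrum of M87 was used to exclude thermal s-wave DM up to about 100 TeV [7], with a magnetic field profile questioned in Ref. [6]. Gamma rays constrain weak-scale p-wave DM, with depletion modeled as a core [8]. However, the depleted spike is not a core. Eccentric orbits maintain a weak cusp [9], whose p-wave profile has been found by numerical integration [10].

Here we bound the solution of the nonlinear kinetic problem analytically and apply the bounds to M87\*. To our knowledge, the sum rule, the p-wave bound and the resulting EHT exclusion of light p-wave relics are new. Derivations are in the Supplemental Material.

***Electron-Positron Supply from a Depleted Spike***—We measure $r$ in units of $r_g=9.6\times10^{14}$ cm and speeds in units of $c$. We adopt the initial spike and the age used in Ref. [6]:

$$\rho_0=mn_0=\rho_1r^{-7/3},\qquad \rho_1=1.53\times10^{16}\ {\rm GeV\,cm^{-3}},\qquad t=10^8\ {\rm yr}.$$

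The initial velocities are isotropic, as in Refs. [9,10]. Write $\sigma v=\sigma_kv_{\rm rel}^{2k}$, with $b\equiv\sigma_1$ for the p wave, and define

$$\Lambda=\frac{\sigma_k\rho_1t}{m}=\frac{4.83\times10^{31}}{m_{\rm GeV}}\frac{\sigma_k}{\rm cm^3\,s^{-1}},\qquad \mathcal R_*=\frac{\rho_1r_g^3}{mt}=\frac{4.3\times10^{45}}{m_{\rm GeV}}\ {\rm s^{-1}}.\tag{1}$$

Let $q(r)$ be the present annihilation rate per unit volume. Our first result is that $\int q\,r^{-2/3}dV$ is *independent of the cross section* and satisfies

$$\frac{4.70}{k+7/3}\le\frac1{\mathcal R_*}\int q\,r^{-2/3}\,dV\le\frac{29.4}{k+7/3}.\tag{2}$$

Raising $\sigma_k$ only shifts the integrand outward in $\ln r$.

Our second result holds for the p wave at every coupling:

$$q(r)\ge0.0368\,\frac{n_0(r)}{t}\,X^{2/3}(1-X)^2,\qquad X=\left(\frac r{r_b}\right)^{10/9}\le1,\qquad r_b\simeq3.11\,\Lambda^{3/10}.\tag{3}$$

At fixed radius this bound falls only as $b^{-2/9}$. Capping the density at the local value $m/(\langle\sigma v\rangle t)$ would give $b^{-1}$.

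When the spike is saturated, most pairs are born outside $r=30$. They are tied to the gas, and only part of that gas accretes [11]. Simulations for M87-like conditions find an inflow rate proportional to $r^{1/2}$ [12]. We assume the smaller accreted fraction $(30/r)^{2/3}$, so the rate of annihilations that feed the imaged region from outside is

$$\mathcal A=\int_{r>30}q\,(30/r)^{2/3}\,dV.\tag{4}$$

This weight is the one in the sum rule. It follows that **$\mathcal A$ is a nondecreasing function of the cross section in every partial wave**, with a limiting value of at least $45\mathcal R_*/(k+7/3)$. This contribution adds to the signal computed in Ref. [6].

***Constraints from the EHT Campaign***—We follow the pairs covariantly in radial free fall onto a Schwarzschild SMBH, with a tangled field $B=10\,{\rm G}/r$. The value of 2 G at $r=5$ lies near the bottom of the EHT range of 1–30 G [13]. We count only photons emitted into the outward hemisphere at $\sqrt{27}\le r\le15$. All of them escape, with impact parameters of at most $16.1\,r_g$, matching the field of view in Ref. [6].

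Each arriving lepton then supplies at least an energy $y$ per logarithmic frequency interval at 230 GHz. The compact flux of 0.6 Jy corresponds to $\nu L_\nu=4.7\times10^{40}\,{\rm erg\,s^{-1}}$. As in the total-intensity criterion of Ref. [6], we exclude a model when $2y\mathcal A$ exceeds this value.

**Table I.** Smallest cross sections excluded by imported pairs in the $e^+e^-$ channel. The s-wave column uses the density profile of Ref. [6]. The p-wave column uses Eq. (3).

| $m$ (GeV) | $y$ (erg) | s wave: $\sigma v$ (cm³ s⁻¹) | p wave: $b$ (cm³ s⁻¹) |
|---|---|---|---|
| 0.05 | $2.2\times10^{-7}$ | $1.4\times10^{-31}$ | $8\times10^{-28}$ |
| 0.07 | $8.9\times10^{-7}$ | $6.8\times10^{-32}$ | $6\times10^{-29}$ |
| 0.1 | $2.4\times10^{-6}$ | $5.1\times10^{-32}$ | $4\times10^{-29}$ |
| 0.2 | $7.0\times10^{-6}$ | $7.0\times10^{-32}$ | $6\times10^{-29}$ |
| 1 | $7.0\times10^{-6}$ | $1.8\times10^{-30}$ | $3\times10^{-27}$ |
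| 2 | $7.0\times10^{-6}$ | $7.0\times10^{-30}$ | $1.1\times10^{-25}$ |
| 60 | $7.0\times10^{-6}$ | $1.8\times10^{-26}$ | – |

Larger values remain excluded as long as the depleted zone lies well inside the spike. Keeping that zone within $10^4r_g$ allows $\sigma v$ up to $4\times10^{-23}m_{\rm GeV}\,{\rm cm^3\,s^{-1}}$ and $b$ up to $10^{-20}m_{\rm GeV}\,{\rm cm^3\,s^{-1}}$. By comparison, the same threshold applied to pairs born inside $r=30$ loses sensitivity above $\sigma v\simeq1.5\times10^{-27}\,{\rm cm^3\,s^{-1}}$.

A thermal p-wave relic has $b\simeq(x_f/3)\langle\sigma v\rangle_{\rm th}\approx3\times10^{-25}\,{\rm cm^3\,s^{-1}}$. Here $x_f\approx20$ is the freeze-out parameter and $\langle\sigma v\rangle_{\rm th}\approx(4\text{–}5)\times10^{-26}\,{\rm cm^3\,s^{-1}}$ at these masses [14]. **Such a relic is excluded throughout $50\ {\rm MeV}\le m\le2\ {\rm GeV}$.** At sufficiently large coupling, Eq. (2) alone excludes masses up to 24, 17 and 13 GeV for the s, p and d waves. For another channel, such as $b\bar b$, one uses $y=7.0\times10^{-6}$ erg and replaces the factor 2 in $2y\mathcal A$ by the number of leptons injected above 0.2 GeV.

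TeV leptons radiate X-rays long before they reach the millimeter band. The use of this band follows Ref. [7], but we evaluate it with the EHT-compatible field above. During the 2017 campaign, the core had a 2–10 keV luminosity of $4.4\times10^{40}\,{\rm erg\,s^{-1}}$ and a photon index close to 2 [15]. For $m\ge1$ TeV and the s-wave profile of Ref. [6], this excludes

$$2.1\times10^{-29}\left(\frac m{\rm TeV}\right)^2\le\frac{\sigma v}{\rm cm^3\,s^{-1}}\le10^{-24},\tag{5}$$

which contains the thermal value $2.2\times10^{-26}\,{\rm cm^3\,s^{-1}}$ up to 30 TeV. At 10 TeV, where the projection of Ref. [6] just reaches the thermal value, Eq. (5) is ten times stronger with existing data. Its lower edge corresponds to $6\times10^{41}$ annihilations per second. The $b\bar b$ benchmark of Ref. [6] needs $4\times10^{44}$ per second to produce 0.6 Jy.

***Discussion***—Saturation moves annihilation outward at a rate that compensates for mass loss from the flow, and so it cannot restore a dark shadow. Together with Ref. [6], our results enlarge the s-wave exclusion at large cross section and at large mass, and they add a p-wave exclusion that contains the thermal target.

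Equations (2) and (3) are proved for the Newtonian orbit-averaged kinetic equation. The limits also depend on the spike and on our flow model, which is simpler than that of Ref. [6] and extends farther out. We do not improve the lower s-wave edge of Ref. [6] below 1 TeV, and we do not exceed the mass reach claimed in Ref. [7]. Equation (3) also holds inside $r=30$, so it can serve as a source term for morphological studies with simulated flows.

---

# Supplemental Material

## I. Annihilation in an Orbit-Resolved Spike

### A. Kinetic equation and scaling

Set $GM=c=1$ and $n_1=\rho_1/m$, so that $\mathcal R_*=n_1/t$. An orbit has binding energy $\epsilon=1/(2a)$, eccentricity $e$, angular momentum $L^2=a(1-e^2)$ and period $P=\pi/(\sqrt2\,\epsilon^{3/2})$. The isotropic distribution with density $n_1r^{-7/3}$ is

$$f_0=\frac{n_1\epsilon^{5/6}}{4\sqrt2\,\pi\mathfrak B},\qquad\mathfrak B={\rm B}(11/6,3/2)=0.30007.$$

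The number of particles per orbit interval is

$$dN_0=4\pi^2Pf_0\,d\epsilon\,dL^2=C_Nn_1a^{2/3}\,d\ln a\,d(e^2),\qquad C_N=\frac{\pi^2}{2^{4/3}\mathfrak B}=13.053.\tag{S1}$$

Write $f=f_0F$ with $F=e^{-\tau}$. The orbit-averaged Boltzmann equation is

$$\partial_tF=-\bar\Gamma F,\qquad\bar\Gamma=\frac2P\int\frac{dr}{|v_r|}\int\sigma_k|\mathbf v-\mathbf v'|^{2k}f(r,\mathbf v')\,d^3v'\equiv KF.\tag{S2}$$

This is the equation of Refs. [9,10], with the full dependence on relative velocity retained. The operator $K$ has a nonnegative kernel that is symmetric with respect to $dN_0$.

*Uniqueness.* The number of particles lost by time $t$ is finite. Indeed, Eq. (S1) gives finitely many particles with pericenter below 1, and the others annihilate at $r\ge1$, where the initial rate is integrable. For two solutions put $\Delta=|F-F'|$ and $F_-=\min(F,F')$. Subtracting their equations gives

$$\partial_t\Delta\le-\Delta\,KF_-+F_-K\Delta .$$

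Since $F_-K\Delta\le FKF+F'KF'$, the right side is integrable over orbits and time. Its integral vanishes by the symmetry of $K$. Hence $\int\Delta\,dN_0$ cannot grow, and the solution is unique. The same estimate shows that solutions with an inner pericenter cutoff converge as the cutoff is removed, which gives existence.

*Scaling.* Let $\kappa=k+7/3$. Multiplying all radii by $\lambda$ and the time by $\lambda^\kappa$ leaves Eq. (S2) and its initial data invariant. Uniqueness therefore implies

$$F=F(a\Lambda^{-1/\kappa},e),\qquad q=\frac{n_0(r)}t\,Q(r\Lambda^{-1/\kappa}).\tag{S3}$$

### B. Sum rule

Equation (S3) gives $-\kappa t\,\partial_tF=\partial F/\partial\ln a$, so $F$ increases with $a$. It tends to 1 at large $a$, because $\tau\le t\bar\Gamma|_{t=0}\propto a^{-\kappa}$. For any $\omega(e)\ge0$, the $a$ integral is a total derivative:

$$\int dN_0\,a^{-2/3}\omega(e)(-\partial_tF)=\frac{C_Nn_1}{\kappa t}\int_0^1\omega(e)\,[1-F(0,e)]\,d(e^2).\tag{S4}$$

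Each annihilation removes two particles, and a particle can be removed only at $a(1-e)\le r\le a(1+e)$. The choice $\omega=(1-e)^{-2/3}$ has $\int\omega\,d(e^2)=9/2$, so

$$\int q\,r^{-2/3}dV\le\frac{9C_N}{4\kappa}\frac{n_1}t=\frac{29.37}\kappa\frac{n_1}t.\tag{S5}$$

Suppose that $F(0,e)>0$ on a set of positive measure. Then $f$ exceeds the nonzero scale-free distribution $f_0F(0,e)$, and $q\ge{\rm const}\times r^{-14/3-k}$. This contradicts Eq. (S5), so $F(0,e)=0$ almost everywhere. The choice $\omega=(1+e)^{-2/3}$ has $\int\omega\,d(e^2)=0.7202$ and gives the lower bound in Eq. (2).

Finally,

$$\mathcal A=4\pi\,30^{2/3}\,\mathcal R_*\int_{30\Lambda^{-1/\kappa}}^\infty Q(u)\,\frac{du}u.$$

This is nondecreasing in $\Lambda$ and tends to $30^{2/3}\int q\,r^{-2/3}dV$.

### C. Pointwise bound for the p wave

The upper bound (S5) limits how many annihilation partners an orbit can meet. We use it to bound the surviving population from below.

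Define the local moments $n=\int f\,d^3v$, $j=\int fv\,d^3v$ and $\Pi=\int fv^2d^3v$. The mean velocity vanishes, so a particle of speed $v$ annihilates at the rate $b(v^2n+\Pi)$. Moreover,

$$q=bn\Pi\ge bj^2,\qquad\Pi\le\sqrt{2/r}\,j,\qquad\int j^2r^{4/3}dr\le\frac{0.702\,n_1}{bt}.\tag{S6}$$

These follow from the Cauchy–Schwarz inequality, the escape speed and Eq. (S5), respectively.

**Step 1: a family of test orbits.** Fix $\epsilon$ and a length $R$ with $\delta=\epsilon R\le1/4$. Let $\langle\cdot\rangle$ be the uniform average over $0\le L^2\le2R$. Put $z=\epsilon r$, so that $v^2=2(1-z)/r$, and $x=r^2v^2/(2R)=z(1-z)/\delta$. Averaging $v/|v_r|$, taken as zero for orbits that do not reach $r$, gives

$$\eta(x)=2x\left[1-\sqrt{(1-1/x)_+}\right].$$

Therefore

$$\langle\bar\Gamma\rangle=\frac{2b}P\int_0^{1/\epsilon}\left(\eta vn+\frac\eta v\Pi\right)dr.\tag{S7}$$

We have $\eta\le\tilde\eta$, where $\tilde\eta(x)=2x$ for $x\le1$ and $\tilde\eta(x)=1+1/x$ for $x\ge1$. For $z<1$ define

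$$h=\tilde\eta(r/R),\qquad H^2=\min\!\left(2,\frac{2z}\delta\right)^2+\frac z{1-z}\min\!\left(2,\frac{2(1-z)}\delta\right)^2,$$

and set both to zero for $z\ge1$. Since $\sqrt x\,\tilde\eta(x)$ increases and $x\le r/R$, we have $\eta v\le h\sqrt{2/r}$. Since $\tilde\eta\le\min(2,2x)$, we also have $\eta/v\le H\sqrt{r/2}$ and $H\ge h$. With Eq. (S6),

$$\eta vn+\frac\eta v\Pi\le h\sqrt{\frac r2}\left(\frac{2n}r+\Pi\right)+(H-h)\,j.\tag{S8}$$

**Step 2: slow partners.** Slow particles contribute to $n$ but little to $j$. They are controlled by the following inequality, valid whenever $h\ge0$ and $h/r$ is nonincreasing, as it is here:

$$\int h\sqrt r\left(\frac{2n}r+\Pi\right)dr\le C\int hj\,dr,\qquad C=\frac53\sqrt{\frac{10}3}=3.043.\tag{S9}$$

It suffices to prove this for a single partner orbit of semimajor axis $a'$. Put $u=v\sqrt r$ and $p(u)=2+u^2-Cu$. The time element is proportional to $r\,d\psi$, where $\psi$ is the eccentric anomaly. The claim becomes $\int hr^{-3/2}p(u)\,d\psi\le0$.

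Pair each point with $r\ge a'$ with its mirror point $\bar r=2a'-r$, obtained from $\psi\to\pi-\psi$. Then $u^2=\bar r/a'$ and $\bar u^2=r/a'$, so $u^2+\bar u^2=2$ and $1\le\bar u\le\sqrt2$. In this range $p(\bar u)<0$. Up to a positive factor, the pair contributes

$$\frac{h(r)}r\,up(u)+\frac{h(\bar r)}{\bar r}\,\bar up(\bar u)\le\frac{h(r)}r\left[up(u)+\bar up(\bar u)\right]=\frac{h(r)}r\left(5S-\frac{S^3}2-2C\right),$$

where $S=u+\bar u$. The last bracket has its maximum, zero, at $S^2=10/3$. This proves Eq. (S9).

**Step 3: mean optical depth.** Equations (S7)–(S9) give

$$\langle\bar\Gamma\rangle\le\frac{2b}P\int wj\,dr,\qquad w=\left(\frac C{\sqrt2}-1\right)h+H.$$

Use the norm $\|w\|^2=\int w^2r^{-4/3}dr$. Direct integration gives

$$R^{1/3}\|h\|^2\le\tfrac{12}5+3+\tfrac32+\tfrac37<7.33,$$

$$R^{1/3}\|H\|^2\le\left(14.4-12\delta^{1/3}\right)+4\delta^{1/3}\left(\ln\frac1\delta+\frac12+0.742\right)<16.9.$$

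The second line uses $\int_0^1(z^{-1/3}-1)\,dz/(1-z)=0.7410$, and its maximum occurs at $\ln(1/\delta)\simeq4.76$. Thus $\|w\|\le7.23R^{-1/6}$.

The Cauchy–Schwarz inequality and Eq. (S6) bound $\langle\bar\Gamma\rangle$ by a multiple of $t^{-1/2}$ at all times. Integrating over time,

$$\langle\tau\rangle\le\frac4P\,7.23\,R^{-1/6}\sqrt{0.702\,\Lambda}\le11\,\Lambda^{1/2}\epsilon^{3/2}R^{-1/6}.\tag{S10}$$

**Step 4: survivors.** Now let $r$ be the radius at which $q$ is wanted. For each $\epsilon=z/r$, choose $R=r(1-z)$. The test family then consists of all orbits of that energy through $r$, and $\delta=z(1-z)\le1/4$. We have

$$j=\frac{4\pi}{r^2}\int_0^{1/r}d\epsilon\,f_0R\left\langle\frac{e^{-\tau}}{\sqrt{1-L^2/2R}}\right\rangle .$$

By Jensen's inequality, the average is at least $\exp(\tfrac12-\langle\tau\rangle)$. With $D=11\Lambda^{1/2}r^{-5/3}$, Eqs. (S6) and (S10) give

$$q\ge\frac{\exp(1)}{242\,\mathfrak B^2}\frac{n_0}t\,D^2J^2,\qquad J=\int_0^1z^{5/6}(1-z)\exp\!\left[-\frac{Dz^{3/2}}{(1-z)^{1/6}}\right]dz.\tag{S11}$$

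Substitute $\zeta=z^{3/2}(1-z)^{-1/6}$, for which $z\le\zeta^{2/3}$. Then

$$z^{5/6}(1-z)\,dz=\frac23\zeta^{2/9}\frac{(1-z)^{119/54}}{1-8z/9}\,d\zeta\ge\frac23\zeta^{2/9}\left(1-\frac{71}{54}z\right)d\zeta .$$

The inequality is trivial for $z\ge54/71$. For smaller $z$ it follows by expanding the logarithms, since $(8/9)^i+(71/54)^i\ge119/54$ for every integer $i\ge1$. The remaining integrals are gamma functions:

$$J\ge\tfrac23\Gamma(11/9)\,D^{-11/9}\left(1-1.4D^{-2/3}\right).$$

Setting $X=1.4D^{-2/3}$ in Eq. (S11) proves Eq. (3), with $r_b=(11/1.4^{3/2})^{3/5}\Lambda^{3/10}$.

### D. Imported rates

For the p wave, insert Eq. (3) into Eq. (4) and use $d\ln r=0.9\,dX/X$:

$$\frac{\mathcal A}{\mathcal R_*}\ge4.0\left(\frac{27}{40}-\frac32X_0^{2/3}+\frac65X_0^{5/3}-\frac38X_0^{8/3}\right),\qquad X_0=\left(\frac{1903}\Lambda\right)^{1/3}\le1.\tag{S12}$$

For the s wave, Ref. [6] takes $n=\min[n_0,1/(\sigma v\,t)]$ and $q=\sigma v\,n^2/2$. With $\ell=\Lambda/30^{7/3}$, this gives

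$$\frac{\mathcal A}{\mathcal R_*}=26.0\times\begin{cases}\ell,&\ell\le1,\\2-1/\ell,&\ell\ge1.\end{cases}\tag{S13}$$

The limiting value 52 lies within the range 19–122 allowed by Eq. (2).

## II. Covariant Transport and Synchrotron Yield

### A. Propagation

As in Ref. [6], the pairs are isotropic in the plasma frame and undergo adiabatic compression and synchrotron cooling. In Schwarzschild free fall, $u^r=-V$ with $V=\sqrt{2/r}$, and $\nabla_\mu u^\mu=3u^r/(2r)$. The covariant energy equation therefore has the same form as the Newtonian one solved in Ref. [3]. In proper time $t'$,

$$\frac{d\gamma}{dt'}=-\frac\gamma2\frac{d\ln r}{dt'}-\beta B^2\gamma^2,\qquad\beta=1.292\times10^{-9}\ {\rm G^{-2}\,s^{-1}}.$$

For $B=B_1/r$, with $B_1=10$ G and $t_g=r_g/c=3.2\times10^4$ s, the solution starting at $(r_i,\gamma_i)$ is

$$\frac1{\gamma\sqrt r}=\frac1{\gamma_i\sqrt{r_i}}+\chi\left(\frac1r-\frac1{r_i}\right),\qquad\chi=\frac{\beta B_1^2t_g}{\sqrt2}=2.92\times10^{-3}.$$

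The critical frequency is $\nu_c=\nu_1\gamma^2/r$, with $\nu_1=4.20\times10^7$ Hz. The variable $s=\sqrt{\nu/\nu_c}$ is exactly linear in radius:

$$s=\sqrt{\frac\nu{\nu_1}}\left[\chi\left(1-\frac r{r_i}\right)+\frac r{\gamma_i\sqrt{r_i}}\right].\tag{S14}$$

### B. Escaping radiation

The comoving power per unit frequency is $P_0B\,G(\nu'/\nu_c)$, with $P_0=2.344\times10^{-22}\,{\rm erg\,s^{-1}Hz^{-1}G^{-1}}$. The pitch-averaged kernel has a single maximum and is given to 0.2% by [16]

$$G(\xi)=\frac{1.808\,\xi^{1/3}}{\sqrt{1+3.4\xi^{2/3}}}\;\frac{1+2.21\xi^{2/3}+0.347\xi^{4/3}}{1+1.353\xi^{2/3}+0.217\xi^{4/3}}\;e^{-\xi}.$$

In particular, $G\ge0.36$ for $0.01\le\xi\le1.2$.

A photon with outward direction cosine $\mu$ in the plasma frame reaches infinity with $\nu=(1-V\mu)\nu'$. Its impact parameter is $r\sqrt{1-\mu^2}/(1-V\mu)\le r/\sqrt{1-V^2}$. If $\mu\ge V$, it moves outward. If $0\le\mu<V$, its impact parameter is at least $r$. Hence all photons with $\mu\ge0$ escape from $r>\sqrt{27}$.

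The redshift cancels in the energy per unit frequency, so

$$y\equiv\nu\frac{dE}{d\nu}\ge Y\int\frac{dr}{\sqrt{2r}}\;\frac12\int_0^1d\mu\;G\!\left(\frac{s^2}{1-V\mu}\right),\qquad Y=\nu P_0B_1t_g.\tag{S15}$$

We take the flow to be optically thin, as found in Ref. [6].

### C. The 230 GHz band

Here $Y=1.725\times10^{-5}$ erg and $\sqrt{\nu/\nu_1}=74.0$. Outside $r=30$ we retain cooling but discard compressional heating, which mass loss would reduce. Cooling from any radius raises $1/\gamma$ by at most $2\chi/\sqrt{30}$. A lepton injected with energy $m$ therefore arrives with $1/E\le1/m+2.09\,{\rm GeV^{-1}}$. Equation (S14) with $r_i=30$ gives

$$0.216\left(1-\frac r{30}\right)\le s\le0.217+\left(0.0073+\frac{0.00691}{m_{\rm GeV}}\right)r.$$

Restrict Eq. (S15) to $\sqrt{27}\le r\le r_2\le15$. The argument of $G$ then exceeds 0.01. Because $\sqrt{1-V}$ is concave in $r$, the upper bound $\xi_{\max}$ on the argument is attained at an endpoint. Thus

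$$y\ge\frac Y{\sqrt2}\left(\sqrt{r_2}-27^{1/4}\right)\min[G(0.01),G(\xi_{\max})].$$

| Mass (GeV) | $r_2$ | $\xi_{\max}$ | $G(\xi_{\max})$ | $y$ (erg) |
|---|---|---|---|---|
| $\ge0.05$ | 7 | 3.3 | 0.051 | $2.2\times10^{-7}$ |
| $\ge0.07$ | 8 | 2.3 | 0.133 | $8.9\times10^{-7}$ |
| $\ge0.1$ | 10 | 1.75 | 0.224 | $2.4\times10^{-6}$ |
| $\ge0.2$ | 15 | 1.2 | 0.369 | $7.0\times10^{-6}$ |

The exclusion criterion becomes

$$\frac{\mathcal A}{\mathcal R_*}>m_{\rm GeV}\,\frac{5.47\times10^{-6}\ {\rm erg}}y.\tag{S16}$$

Equations (S12), (S13) and (S16) give Table I.

They also cover the masses between its rows. The right side of Eq. (S16) is below 1.75 on 0.05–0.07 GeV and below 1.57 on 0.07–2 GeV. For $b\ge1.1\times10^{-25}\,{\rm cm^3\,s^{-1}}$, the bound (S12) exceeds 2.1 and 1.58 on these two intervals.

### D. The X-ray band

At 5 keV, $Y=90.7$ erg, $\sqrt{\nu/\nu_1}=1.70\times10^5$ and $\chi\sqrt{\nu/\nu_1}=496$. A lepton with energy at least 1 TeV, born at $6\le r_i\le15$, starts with $s<0.35$. It crosses $0.35\le s\le0.70$ over a radial distance of at least $0.35r_i/496$, while remaining at $r>5.99$. During this crossing, the argument of $G$ stays between 0.12 and 1.17. Equation (S15) gives

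$$y\ge Y\times\frac{0.36}2\times\frac{0.35}{496}\sqrt{\frac{r_i}2}\ge8.1\times10^{-3}\sqrt{r_i}\ {\rm erg}.$$

This emission is local, so it does not rely on Eq. (4).

Integrating $2qy$ over $6\le r\le15$ with the profile of Ref. [6] yields, in cgs units,

$$\nu L_\nu\ge\begin{cases}1.47\times10^{75}\,\sigma v/m_{\rm GeV}^2,&\text{shell unsaturated},\\3.2\times10^{16}/\sigma v,&\text{shell saturated}.\end{cases}$$

The measured spectrum gives $\nu L_\nu<3\times10^{40}\,{\rm erg\,s^{-1}}$ at 5 keV, which fixes the two edges of Eq. (5). For 1–30 TeV, the shell is unsaturated at the lower edge and saturated at the upper edge. The integrand is jointly log-concave in $(\ln\sigma v,\ln r)$, so by Prékopa's theorem its integral is log-concave in $\ln\sigma v$. All intermediate cross sections are therefore excluded.

## III. Potential Uncertainties

The statements in this section are estimates and are not part of the proofs.

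- **Spike.** As in Ref. [6], the limits assume an intact $r^{-7/3}$ spike. Self-interactions [17] or SMBH mergers [18] can weaken it. The saturated rate scales as $\rho_1/t$, so an older or less dense spike lowers the maximum excluded mass roughly in proportion.

- **Outer flow.** Table I assumes the accreted fraction in Eq. (4). A constant reduction of that fraction lowers $\mathcal A$ by the same factor. Slower inflow increases cooling, while the neglected compression acts in the opposite direction.

- **Inner flow.** The benchmark of Ref. [6] ($b\bar b$, 240 GeV, $10^{-27}\,{\rm cm^3\,s^{-1}}$) has $4.1\times10^{44}$ annihilations per second inside $r=30$ and produces 0.6 Jy. This is $1.1\times10^{-4}$ erg per annihilation, or 16 times our yield per lepton. Each such annihilation produces a few tens of leptons, so the two emission models agree to about a factor of two.

- **Capture of DM.** Equation (S2) retains orbits that the SMBH would capture. At $r\sim100$, a typical radius in Eq. (4) for thermal p-wave DM, they occupy about a tenth of the range of $L^2$. Dropping them in Step 4 lowers the bound by roughly 30%, although they would also disappear as annihilation partners. Capture matters more for Eq. (5), where we keep the profile of Ref. [6] to allow a direct comparison.

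- **Compton cooling.** If the whole nuclear luminosity of $2.7\times10^{42}\,{\rm erg\,s^{-1}}$ [19] came from the center, the cooling rate would at most triple. The X-ray yield would fall by up to a factor of three. The 230 GHz bound would remain $y\ge4\times10^{-6}$ erg for $m\ge1$ GeV.

- **Back-reaction.** We treat the pairs as test particles, as does Ref. [6]. In much of the excluded region their total power exceeds that of the nucleus. Exclusion there means that the model cannot coexist with an accretion flow of the assumed kind.

## References

[1] P. Gondolo and J. Silk, Phys. Rev. Lett. **83**, 1719 (1999).

[2] EHT Collaboration, Astrophys. J. Lett. **875**, L1 (2019).

[3] R. Aloisio, P. Blasi, and A. V. Olinto, JCAP **05** (2004) 007.

[4] T. Lacroix, M. Karami, A. E. Broderick, J. Silk, and C. Bœhm, Phys. Rev. D **96**, 063008 (2017).

[5] G.-W. Yuan et al., arXiv:2106.05901.

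[6] Y. Chen, R. Ding, Y. Liu, Y. Mizuno, J. Shu, H. Yu, and Y. Zeng, Phys. Rev. Lett. **135**, 121001 (2025), arXiv:2404.16673.

[7] T. Lacroix, C. Bœhm, and J. Silk, Phys. Rev. D **92**, 043510 (2015).

[8] K. Christy, J. Kumar, and P. Sandick, arXiv:2305.05155.

[9] E. Vasiliev, Phys. Rev. D **76**, 103532 (2007).

[10] S. L. Shapiro and J. Shelton, arXiv:1606.01248.

[11] R. D. Blandford and M. C. Begelman, Mon. Not. R. Astron. Soc. **303**, L1 (1999).

[12] M. Guo, J. M. Stone, C.-G. Kim, and E. Quataert, Astrophys. J. **946**, 26 (2023).

[13] EHT Collaboration, Astrophys. J. Lett. **910**, L13 (2021).

[14] G. Steigman, B. Dasgupta, and J. F. Beacom, Phys. Rev. D **86**, 023506 (2012).

[15] J. C. Algaba et al., Astrophys. J. Lett. **911**, L11 (2021).

[16] F. A. Aharonian, S. R. Kelner, and A. Yu. Prosekin, Phys. Rev. D **82**, 043002 (2010).

[17] M. Phoroutan-Mehr and H.-B. Yu, arXiv:2411.18751.

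[18] C. Sharpe et al., arXiv:2611.13170.

[19] M. A. Prieto et al., arXiv:1508.02302.
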